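# An Elementary Proof of the Delzant Theorem for Toric Contact Manifolds of Reeb Type

Claude

*Autonomous unpublished manuscript*

**Abstract:** Boyer and Galicki showed that a compact toric contact manifold of Reeb type is a contact reduction of an odd dimensional sphere by a torus. We give a short direct proof, including the convexity and uniqueness statements on which the theorem rests. It uses no orbifolds, no Darboux or Moser theorem, and no sheaf cohomology. The contact form need not be quasi-regular, and when it is, the sphere can be taken to be round.

## 1. Introduction

This note gives an elementary proof of Theorem 5.1 of Boyer and Galicki [BG]: a compact toric contact manifold of Reeb type, with a fixed quasi-regular contact form, is isomorphic to the reduction of a weighted sphere by a torus. The original proof divides by the Reeb flow and applies the Lerman–Tolman classification of symplectic toric orbifolds [LT], which extends Delzant's theorem [Del]. Lerman [Ler], completing work of Banyaga and Molino [BM], later classified all compact connected contact toric manifolds. His proof avoids orbifolds. It obtains local models from an equivariant relative Darboux theorem and, like [LT], passes from local to global through the cohomology of a sheaf of automorphisms. In the symplectic setting, Meinrenken [Mei] and Karshon and Lerman [KL] proceed instead by symplectic cuts of torus bundles, again starting from a local normal form for the symplectic form.

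Our point is that the contact form never has to be put into a local normal form. It is enough to normalize the moment map $\mu$, and a rescaling of the coordinates on a slice does this. The form is then corrected once, globally, by a formula. Two invariant forms with moment map $\mu$ differ by $\langle d\mu,b\rangle$ for some function $b$ with values in the Lie algebra of the torus. If $\varsigma$ generates the Reeb field, the map
$$p\longmapsto \exp\big(b(p)-\langle\mu(p),b(p)\rangle\,\varsigma\big)\cdot p$$
carries one form exactly to the other. Every question of smoothness along the way is settled by a single integral formula, Lemma 2.5.

Section 2 fixes notation. Section 3 constructs the charts and proves convexity, Section 4 shows that the polytope determines the manifold, and Section 5 writes down the reduction. Apart from calculus and elementary facts about convex sets, the proof takes three things for granted: the slice theorem for compact group actions, the triviality of a principal bundle over a convex open set, and the existence of contact quotients, which is needed to state the theorem.

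The convexity and uniqueness statements are known, and several ingredients of the proof are borrowed. The dimension count in Lemma 3.1 is standard [Del, Ler]. Theorem 3.2 is proved by the Tietze–Nakajima shortest path argument, brought to moment maps by Condevaux, Dazord and Molino [CDM]; see also [BK]. Lemma 4.2 is a special case of a result of Haefliger and Salem [HS]. Karshon and Kuroki [KK] obtain such statements from Whitney's theorem on even functions, for which Lemma 2.5 is our substitute. Lemma 4.3 is an explicit replacement for the familiar Moser argument along the orbits. The patching in Theorem 4.4 is the usual Čech argument carried out by hand, and the model in Section 5 is Delzant's, with some redundant inequalities added.

## 2. Torus Actions and Contact Reduction

Let $T=\mathfrak t/2\pi\Lambda$ be a torus of dimension $n+1$, with $\Lambda\subset\mathfrak t$ a lattice. When $T$ acts on $M$, we write $v_M$ for the vector field generated by $v\in\mathfrak t$.

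**Definition 2.1:** *A toric contact manifold of Reeb type $(M,\eta,T)$ is a compact connected manifold $M^{2n+1}$ with a contact form $\eta$ and an effective action of $T$ preserving $\eta$, such that the Reeb field $\xi$ equals $\varsigma_M$ for some $\varsigma\in\mathfrak t$. An isomorphism is a $T$-equivariant diffeomorphism preserving the contact forms.*

Connectedness is tacit in [BG]. The form $\eta$ is *quasi-regular* when the Reeb flow comes from a circle action, that is, when a positive multiple of $\varsigma$ lies in $\Lambda$.

The moment map $\mu:M\to\mathfrak t^*$ is defined by $\mu^v=\langle\mu,v\rangle=\eta(v_M)$. It is invariant, and Cartan's formula gives
$$d\mu^v=-d\eta(v_M,\cdot\,).\tag{2.2}$$
It takes values in the characteristic hyperplane $A=\{x\in\mathfrak t^*:\langle x,\varsigma\rangle=1\}$. We identify $\mathfrak t$ with the space of affine functions on $A$.

**Example 2.3:** Let $\eta_0=\sum_j\operatorname{Im}(\bar z_j\,dz_j)$ on $\mathbb C^N$, and let $\mathbf a=(a_1,\dots,a_N)$ have positive entries. The *weighted sphere* is $S^{2N-1}$ with the form $\eta_{\mathbf a}=\eta_0/\sum_j a_j|z_j|^2$, which defines the standard contact structure. We call it *round* if the $a_j$ are all equal. Radial projection identifies it with the ellipsoid
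$$\Sigma_{\mathbf a}=\Big\{\sum_j a_j|z_j|^2=1\Big\}$$
carrying the form $\eta_0$. The standard torus $T^N$ acts on $\Sigma_{\mathbf a}$ with moment map $(|z_1|^2,\dots,|z_N|^2)$.

Contact reduction is the following construction.

**Proposition 2.4** [Al, Gei]**:** *Let a torus $K$ act on a contact manifold preserving a contact form $\tilde\eta$, and suppose that it acts freely on the zero set $Z$ of its moment map. Then $Z$ is a submanifold of codimension $\dim K$, and $\tilde\eta|_Z$ descends to a contact form on $Z/K$.*

We shall use the next lemma three times.

**Lemma 2.5:** *Let $f(z,q)$ be a smooth real or complex function of $z$ in a disc about $0\in\mathbb C$ and of parameters $q$. If $f$ is invariant under rotations of $z$ and vanishes for $z=0$, then $f=|z|^2\tilde f$ with $\tilde f$ smooth.*

**Proof:** Let $\nabla^2$ be the Laplacian in $z$ and let $r=|z|$. Integrating $\partial_r(r\,\partial_rf)=r\,\nabla^2f$ twice from $r=0$ gives
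$$f(z,q)=|z|^2\int_0^1\tau\log(1/\tau)\,(\nabla^2f)(\tau z,q)\,d\tau ,$$
and the integral is smooth in $(z,q)$. ∎

In our applications $f$ is $T$-invariant, and then so is $\tilde f$, by continuity.

## 3. Charts and Convexity

Throughout Sections 3 and 4, $(M,\eta,T)$ is as in Definition 2.1.

**Lemma 3.1:** *Let $p\in M$ have isotropy group $H$, and put $x=\mu(p)$ and $k=\dim H$. Then $H$ is a torus, and $\Lambda\cap\mathfrak h$ has a basis $u_1,\dots,u_k$ with the following property. Choose any subtorus $S$ with $T=S\times H$, and any $w_1,\dots,w_{n-k}$ completing the $u_j$ to a basis of $\ker x\subset\mathfrak t$. Then for all small $\epsilon>0$ an invariant neighborhood of $p=(1,0,0)$ is equivariantly diffeomorphic to*
$$\{(s,z,y)\in S\times\mathbb C^k\times\mathbb R^{n-k}:\ |z_j|^2<\epsilon,\ |y_l|<\epsilon\},$$
*where $S$ acts by translation, $\exp(\sum\theta_ju_j)$ multiplies $z_j$ by $e^{i\theta_j}$, and*
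$$\mu^{u_j}=|z_j|^2,\qquad \mu^{w_l}=y_l .$$

**Proof:** Clearly $\mathfrak h\subset\ker x$. Hence $I=\{v_M(p):v\in\ker x\}$ is a subspace of $\ker\eta_p$ of dimension $n-k$, and the tangent space to the orbit is $\mathbb R\xi_p\oplus I$. By (2.2) and the invariance of $\mu$, the subspace $I$ is isotropic for $d\eta$. Choose an $H$-invariant complex structure $J$ on $\ker\eta_p$ compatible with $d\eta$. Then
$$T_pM=\mathbb R\xi_p\oplus I\oplus JI\oplus V,$$
where $V$, the Hermitian complement of $I\oplus JI$ in $\ker\eta_p$, has complex dimension $k$.

Since $T$ is abelian, $H$ fixes $\xi_p$ and $I$ pointwise, and therefore also $JI$. It acts faithfully on $T_pM$, because it acts effectively on the connected manifold $M$ by isometries of an invariant metric. So $H$ is a closed abelian subgroup of $U(V)$ of dimension $k$. In a suitable unitary basis it lies in the diagonal torus, and by dimension it equals that torus. Let $u_j$ generate the $j$-th circle factor. The slice theorem, applied to the complement $V\oplus JI$ of the orbit, now gives coordinates $(s,z,y)$ in which the action is as stated.

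It remains to adjust the coordinates to $\mu$. The invariant function $\mu^{u_j}$ vanishes where $z_j=0$, since $(u_j)_M$ does. By Lemma 2.5, $\mu^{u_j}=|z_j|^2f_j$ with $f_j$ smooth and invariant. On the $z_j$-disc through $p$ we have $d\eta=c\,r\,dr\wedge d\theta$ in polar coordinates, with $c(0)>0$ by the choice of $J$. There (2.2) reads $d\mu^{u_j}=c\,r\,dr$, so $f_j(p)=c(0)/2>0$.

Also by (2.2), the $d\mu^{w_l}$ restrict at $p$ to a basis of $(JI)^*$, because $d\eta$ pairs $I$ with $JI$ nondegenerately. The $H$-equivariant map
$$(z,y)\longmapsto\big(\sqrt{f_1}\,z_1,\dots,\sqrt{f_k}\,z_k,\ \mu^{w_1},\dots,\mu^{w_{n-k}}\big)$$
therefore has invertible differential at the origin of the slice. Take its components as the new coordinates. ∎

We call such a neighborhood a *chart*. The $u_j$ and $w_l$ are affine coordinates on $A$ centered at $x$. In these coordinates $\mu$ maps the orbit space of the chart homeomorphically onto the *box* $[0,\epsilon)^k\times(-\epsilon,\epsilon)^{n-k}$.

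By the *normal* of a facet of an $n$-dimensional polytope in $A$ we mean the primitive vector of $\Lambda$ which vanishes on the facet and is nonnegative on the polytope. It is unique if it exists.

**Theorem 3.2:** *The image $\Delta=\mu(M)$ is a convex polytope of dimension $n$, and $\mu$ induces a homeomorphism $M/T\to\Delta$. Every facet has a normal, and the vectors $u_1,\dots,u_k$ of Lemma 3.1 are exactly the normals of the facets through $x$.*

**Proof:** Fix a Euclidean metric on $A$. Cover $M/T$ by the interiors of compact sets $C_1,\dots,C_m$, each mapped homeomorphically by $\mu$ onto a closed box. Let $p\ne q$ be points of $M/T$. A *chain* is a sequence $p=p_0,\dots,p_r=q$ in which each step $\{p_{i-1},p_i\}$ lies in one of the $C_\alpha$. Its length is $\sum|\mu(p_i)-\mu(p_{i-1})|$.

Chains exist because $M/T$ is connected. If two steps lie in the same $C_\alpha$, we may jump from the start of the first to the end of the second without increasing the length. So we need only consider chains of at most $m$ steps. These form a compact set, and hence there is a shortest chain. After we drop consecutive repetitions, each of its steps has positive length, and the segment $[\mu(p_{i-1}),\mu(p_i)]$ lifts to a $C_\alpha$ containing the step.

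Suppose that the resulting polygon changes direction at some $\mu(p_i)$. Replace $p_i$ by two points, one on each adjacent lifted segment, close enough to $p_i$ that both lie in a $C_\alpha$ whose interior contains $p_i$. This cuts the corner and gives a shorter chain, a contradiction. So the polygon is a straight segment traversed in one direction. Thus $\mu(p)\neq\mu(q)$ and $[\mu(p),\mu(q)]\subset\Delta$.

It follows that $\Delta$ is convex, and by compactness that $M/T\to\Delta$ is a homeomorphism. In particular every box $Q$ is open in $\Delta$, and its chart is $\mu^{-1}(Q)$. A box contains at most one extreme point of $\Delta$, so $\Delta$ has finitely many extreme points and is a polytope. Near $x$ it is defined by the independent inequalities $u_j\ge0$, and each $u_j$ is primitive. This gives the last assertion. ∎

For $U\subset\Delta$ we write $M_U=\mu^{-1}(U)$, and we denote by $\Delta^\circ$ the interior of $\Delta$ in $A$. Over $\Delta^\circ$ the charts have $k=0$. Thus $M_{\Delta^\circ}\to\Delta^\circ$ is a principal $T$-bundle, and $M_{\Delta^\circ}$ is dense in $M$.

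## 4. Transformations Along the Orbits

Given $U$ open in $\Delta$ and a smooth invariant function $g:M_U\to\mathfrak t$, put
$$e^g(p)=\exp(g(p))\cdot p .$$
Since $e^g\circ e^h=e^{g+h}$, this is a diffeomorphism of $M_U$. It is equivariant and preserves $\mu$. Its differential sends $X\in T_pM$ to the translate by $\exp g(p)$ of $X+(dg(X))_M(p)$. Hence, if $\alpha$ is any invariant 1-form with $\alpha(v_M)=\mu^v$ for all $v$, then
$$(e^g)^*\alpha=\alpha+\langle\mu,dg\rangle .\tag{4.1}$$

**Lemma 4.2:** *If $U$ is convex and open in $\Delta$, then every smooth equivariant map $\psi:M_U\to M_U$ preserving $\mu$ has the form $e^g$.*

**Proof:** In a chart contained in $M_U$ we have $\psi(s,z,y)=(s',z',y)$ with $|z_j'|=|z_j|$. The function $s's^{-1}$ is invariant. So is $\bar z_jz_j'$, which vanishes where $z_j=0$ and hence equals $|z_j|^2\gamma_j$ with $\gamma_j$ smooth, by Lemma 2.5. Then $z_j'=\gamma_jz_j$ and $|\gamma_j|=1$ where $z_j\neq0$, and so everywhere.

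Thus on the chart $\psi(p)=\gamma(p)\cdot p$ for a smooth invariant function $\gamma$ with values in $T$. The action is free on a dense set, so these functions agree on overlaps. The resulting $\gamma:M_U\to T$ descends to a continuous map on $U$. As $U$ is convex, this map lifts through the covering $\exp:\mathfrak t\to T$. The pullback $g$ of the lift to $M_U$ is smooth because $\exp g=\gamma$ is. ∎

**Lemma 4.3:** *Let $\alpha$ be an invariant 1-form on $M$ with $\alpha(v_M)=\mu^v$ for all $v\in\mathfrak t$. Then $(e^g)^*\alpha=\eta$ for some smooth invariant $g:M\to\mathfrak t$.*

**Proof:** The invariant form $\beta=\alpha-\eta$ vanishes on all the $v_M$. In a chart, let $E_j=r_j\partial_{r_j}$ be the radial field of the coordinate $z_j$. By Lemma 2.5, $\beta(E_j)=2|z_j|^2b_j$ with $b_j$ smooth and invariant. Putting $c_l=\beta(\partial_{y_l})$, we have
$$\beta=\sum_j b_j\,d|z_j|^2+\sum_l c_l\,dy_l=\Big\langle d\mu,\ \sum_j b_ju_j+\sum_l c_lw_l\Big\rangle .$$
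Indeed, both sides agree on the fields $E_j$, $\partial_{y_l}$ and $v_M$, and these span the tangent space on a dense set. An invariant partition of unity now gives a smooth invariant $b:M\to\mathfrak t$ with $\beta=\langle d\mu,b\rangle$.

Set $g=b-\langle\mu,b\rangle\varsigma$. Since $\langle\mu,\varsigma\rangle=1$, we have $\langle d\mu,g\rangle=\beta$ and $\langle\mu,g\rangle=0$. Differentiating the last identity gives $\langle\mu,dg\rangle=-\beta$. By (4.1), $(e^g)^*\alpha=\alpha-\beta=\eta$. ∎

**Theorem 4.4:** *Two toric contact manifolds of Reeb type $(M,\eta,T)$ and $(M',\eta',T)$ with the same polytope $\Delta\subset\mathfrak t^*$ are isomorphic.*

**Proof:** By an *identification over* $U$ we mean an equivariant diffeomorphism $\phi:M_U\to M'_U$ with $\mu'\circ\phi=\mu$. It suffices to find one over $\Delta$, for then Lemma 4.3 applies to $\alpha=\phi^*\eta'$, and $\phi\circ e^g$ is an isomorphism.

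By Theorem 3.2, the vectors $u_j$ and the group $H$ at a point $x\in\Delta$ are the same for $M$ and $M'$. With the same choices of $S$, $w_l$ and $\epsilon$, the two charts give an identification over a box about $x$. So we have identifications $\phi_1,\dots,\phi_m$ over boxes $U_1,\dots,U_m$ covering $\Delta$. There is also an identification $\phi_0$ over $\Delta^\circ$, since principal bundles over this convex open set are trivial.

Intersections of these sets are convex, so for $i,j\geq1$ Lemma 4.2 gives
$$\phi_i=\phi_0\circ e^{g_i}\ \text{ over } U_i\cap\Delta^\circ,\qquad \phi_j=\phi_i\circ e^{g_{ij}}\ \text{ over } U_i\cap U_j .$$
The part of $M$ over $U_i\cap U_j\cap\Delta^\circ$ is connected and $T$ acts freely on it. There $g_j-g_i-g_{ij}$ is therefore a constant in $2\pi\Lambda$. Absorbing this constant into $g_{ij}$, we may assume that $g_{ij}=g_j-g_i$ there.

Let $\rho_1,\dots,\rho_m$ be the pullback to $M$ of a smooth partition of unity on $\Delta$ subordinate to the $U_j$. Extending each $\rho_jg_{ij}$ by zero, define an identification over $U_i$ by
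$$\phi=\phi_i\circ e^{\sum_j\rho_jg_{ij}} .$$
Over $U_i\cap\Delta^\circ$ this equals $\phi_0\circ e^{\sum_j\rho_jg_j}$, which does not depend on $i$. By density these maps agree on overlaps, and they form an identification over $\Delta$. ∎

## 5. Reduction from a Sphere

We can now prove the theorem of [BG], without its assumption of quasi-regularity.

**Theorem 5.1:** *Every toric contact manifold of Reeb type $(M,\eta,T)$ is isomorphic to the reduction of a weighted sphere $(S^{2N-1},\eta_{\mathbf a})$ by a connected subtorus $K\subset T^N$ acting freely on the zero set of its moment map, with $T\cong T^N/K$. If $\eta$ is quasi-regular, the sphere can be taken to be round.*

**Proof:** The set $P=\{v\in\mathfrak t:v>0\text{ on }\Delta\}$ is an open convex cone containing $\varsigma$. We make a list of lattice vectors, beginning with the normals of the facets of $\Delta$, each taken once. Choose $u\in P\cap\Lambda$ and a basis $e_0,\dots,e_n$ of $\Lambda$. Append $u$ and the vectors $mu+e_l$, with the integer $m$ so large that they lie in $P$. The list now generates $\Lambda$. Let $\sigma$ be its sum.

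For small $\delta>0$ the vector $\varsigma-\delta\sigma$ lies in $P$. It is then interior to a simplex with rational vertices in $P$, and so it is a positive combination of vectors of $P\cap\Lambda$. Append these vectors. If $\eta$ is quasi-regular, choose instead a small $\delta$ with $\varsigma/\delta\in\Lambda$ and append only $\varsigma/\delta-\sigma$. In either case we obtain generators $v_1,\dots,v_N$ of $\Lambda$ with
$$\varsigma=\sum_j a_jv_j,\qquad a_j>0,$$
and in the quasi-regular case every $a_j$ equals $\delta$. The appended vectors are positive on $\Delta$. So $\Delta=\{x\in A:\langle x,v_j\rangle\ge0\text{ for all }j\}$, and the $v_j$ which vanish at a point $x\in\Delta$ are exactly the vectors $u_1,\dots,u_k$ of Lemma 3.1.

Let $\pi:\mathbb R^N\to\mathfrak t$ send the $j$-th basis vector to $v_j$. The induced map $\mathbb Z^N\to\Lambda$ is onto and therefore splits. Hence the kernel $K$ of the induced surjection $T^N\to T$ is a connected torus, of dimension $N-n-1$, with Lie algebra $\ker\pi$.

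Let $Z\subset\Sigma_{\mathbf a}$ be the zero set of the moment map of $K$. A point $z\in\Sigma_{\mathbf a}$ lies in $Z$ exactly when $(|z_1|^2,\dots,|z_N|^2)$ annihilates $\ker\pi$, that is, when
$$|z_j|^2=\langle x,v_j\rangle,\qquad j=1,\dots,N,\tag{5.2}$$
for some, necessarily unique, $x\in\mathfrak t^*$. Given (5.2), the equation of $\Sigma_{\mathbf a}$ says that $\langle x,\varsigma\rangle=1$. So the points $x$ that occur are precisely those of $\Delta$. In particular $Z$ is a continuous image of $T^N\times\Delta$, and is compact and connected.

The isotropy group of $z\in Z$ in $T^N$ is the product of the circle factors with $z_j=0$. The corresponding $v_j$ are $u_1,\dots,u_k$, a basis of $\Lambda\cap\mathfrak h$, so this group injects into $T$. Thus $K$ acts freely on $Z$. By Proposition 2.4, $M'=Z/K$ is a compact connected manifold of dimension $2n+1$ with a contact form $\eta'$ induced by $\eta_0$.

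The torus $T=T^N/K$ acts on $M'$ preserving $\eta'$. By (5.2) its moment map is $[z]\mapsto x$, with image $\Delta$. The action is free over $\Delta^\circ$, hence effective. Finally $\eta'(\varsigma_{M'})=\langle x,\varsigma\rangle=1$, so by Cartan's formula $\varsigma_{M'}$ is the Reeb field. Therefore $(M',\eta',T)$ is a toric contact manifold of Reeb type with polytope $\Delta$, and by Theorem 4.4 it is isomorphic to $(M,\eta,T)$. ∎

The appended vectors are what make $K$ connected, as the following example shows.

**Example 5.3:** For $\mathbb{RP}^3=S^3/\{\pm1\}$ with its standard form we have $\Lambda=\mathbb Z^2+\mathbb Z(\frac12,\frac12)$ and $\varsigma=(1,1)$. The normals $v_1=(1,0)$ and $v_2=(0,1)$ alone would give $K=\{\pm1\}$. Appending $v_3=(\frac12,\frac12)$ gives $\varsigma=\frac23(v_1+v_2+v_3)$ and $K=\{(t,t,t^{-2})\}$. This exhibits $\mathbb{RP}^3$ as the reduction of a round $S^5$ by a circle.

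The form $\eta_{\mathbf a}$ belongs to a $T^N$-invariant Sasakian structure on the sphere [YK]. Grantcharov and Ornea [GO] showed that if, in Proposition 2.4, $\tilde\eta$ belongs to a $K$-invariant Sasakian structure, then the quotient metric on $Z/K$ is Sasakian for the reduced form. So we also recover Theorem 5.3 of [BG].

**Corollary 5.4:** *The contact form of a toric contact manifold of Reeb type belongs to a $T$-invariant Sasakian structure.*

## Bibliography

[Al] C. Albert, *Le théorème de réduction de Marsden–Weinstein en géométrie cosymplectique et de contact*, J. Geom. Phys. 6 (1989), 627–649.

[BG] C. P. Boyer and K. Galicki, *A note on toric contact geometry*, J. Geom. Phys. 35 (2000), 288–298; arXiv:math/9907043.

[BK] C. Bjorndahl and Y. Karshon, *Revisiting Tietze–Nakajima: local and global convexity for maps*, Canad. J. Math. 62 (2010), 975–993.

[BM] A. Banyaga and P. Molino, *Géométrie des formes de contact complètement intégrables de type torique*, Séminaire Gaston Darboux, Montpellier, 1991–1992, 1–25.

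[CDM] M. Condevaux, P. Dazord and P. Molino, *Géométrie du moment*, Travaux du Séminaire Sud-Rhodanien de Géométrie I, Univ. Claude-Bernard, Lyon, 1988, 131–160.

[Del] T. Delzant, *Hamiltoniens périodiques et images convexes de l'application moment*, Bull. Soc. Math. France 116 (1988), 315–339.

[Gei] H. Geiges, *Constructions of contact manifolds*, Math. Proc. Cambridge Philos. Soc. 121 (1997), 455–464.

[GO] G. Grantcharov and L. Ornea, *Reduction of Sasakian manifolds*, J. Math. Phys. 42 (2001), 3809–3816.

[HS] A. Haefliger and É. Salem, *Actions of tori on orbifolds*, Ann. Global Anal. Geom. 9 (1991), 37–59.

[KK] Y. Karshon and S. Kuroki, *Classification of locally standard torus actions*, arXiv:2507.15004.

[KL] Y. Karshon and E. Lerman, *Non-compact symplectic toric manifolds*, SIGMA 11 (2015), 055.

[Ler] E. Lerman, *Contact toric manifolds*, J. Symplectic Geom. 1 (2003), 785–828.

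[LT] E. Lerman and S. Tolman, *Hamiltonian torus actions on symplectic orbifolds and toric varieties*, Trans. Amer. Math. Soc. 349 (1997), 4201–4230.

[Mei] E. Meinrenken, *Symplectic Geometry*, lecture notes, University of Toronto.

[YK] K. Yano and M. Kon, *Structures on Manifolds*, World Scientific, Singapore, 1984.
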